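\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\ct}{\mathcal T}
\newcommand{\cv}{\mathcal V}
\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\cz}{\mathcal Z}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\TCat}{\mathbf{2}\text{-}\mathbf{Cat}}
\newcommand{\GCat}{\mathbf{G}\text{-}\mathbf{Cat}}
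\newcommand{\Flex}{\mathbf{GFlex}}
\newcommand{\FCat}{\mathbf{GFlex}\text{-}\mathbf{Cat}}
\newcommand{\Teisi}{\mathbf{Teisi}}
\newcommand{\psd}{\mathbf{Psd}}
\newcommand{\Wk}{\mathrm{Cat}}
\newcommand{\two}{\mathbf 2}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\pp}{\mathbin{\square}}

\title{The symmetric monoidal model category of flexible Gray-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourke and Lobbia showed that their flexible skew monoidal structure on Gray-categories is symmetric. We prove that this symmetry is unique, and that it comes from a genuine symmetric monoidal closed model category which is Quillen equivalent to Lack's model category of Gray-categories. The key step is a coherence theorem: the comparison $\ca\otimes_p\cb\to\ca\times\cb$ is always a trivial fibration. We use these results to prove that Crans' $4$-teisi and strict $4$-functors model the homotopy theory of all weak $4$-categories.
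\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gray tensor product makes $2$-categories into a symmetric monoidal model category \cite{Lack02}, and the categories enriched in it capture all weak $3$-categories \cite{GPS}. The obvious attempt to repeat this one dimension higher fails. Crans' tensor products \cite{Crans99,Crans00} on the category $\GCat$ of Gray-categories are not closed, and Bourke and Gurski \cite{BG15} showed that no tensor product makes Lack's model structure on $\GCat$ monoidal.

Bourke and Lobbia responded by constructing a closed \emph{skew} monoidal structure $(\GCat,\otimes_p,1)$, whose associator and left unit map are not required to be invertible \cite{BL1}. The main theorem of \cite{BL2} is that this structure is symmetric. In \cite{BL3} they use the symmetry to obtain a genuine symmetric monoidal closed structure on the homotopy category of $\GCat$.

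Our first goal is to obtain a genuine structure before passing to the homotopy category. Let $\Flex$ consist of the Gray-categories whose underlying category is free on a graph, and of the Gray-functors sending generating $1$-cells to generators or identities. Its inclusion into $\GCat$ has a right adjoint $Q$, the pseudomap classifier. We prove the following.
\begin{enumerate}[(A)]
\item For all Gray-categories $\ca$ and $\cb$, the comparison $\ca\otimes_p\cb\to\ca\times\cb$ is a trivial fibration (Theorem~\ref{thm:coherence}).
\item There is a symmetric monoidal closed structure $(\Flex,\boxtimes,1)$ with $\cx\boxtimes Q\cb\cong\cx\otimes_p\cb$ (Theorem~\ref{thm:closed}). Its symmetry induces the only natural isomorphism $(\ca\otimes_p\cb)\otimes_p\cc\cong(\ca\otimes_p\cc)\otimes_p\cb$, which is therefore that of \cite{BL2} (Theorem~\ref{thm:unique}).
\item $\Flex$ is a left proper symmetric monoidal model category satisfying the monoid axiom, and it is Quillen equivalent to $\GCat$ (Theorem~\ref{thm:model}).
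\end{enumerate}
This does not conflict with \cite{BG15}, because $\Flex$ is a different category. For instance, the Gray-functor which picks out the composite in $0\to1\to2$ does not belong to it.

The reason for wanting such a tensor product is to obtain semi-strict $4$-categories which are as general as weak ones, and this is our second goal. Six kinds of semi-strict $4$-category are compared in \cite{BL3}, the strictest being Crans' $4$-teisi \cite{Crans00}. We show that even these suffice.
\begin{enumerate}
\item[(D)] The $\infty$-category of weak $4$-categories is the localisation of the category of $4$-teisi and strict $4$-functors at the weak equivalences (Theorem~\ref{thm:main}).
\end{enumerate}
Weak $4$-categories are meant here in the sense of Gepner and Haugseng \cite{GH}, or equivalently \cite{Haugseng} of Tamsamani. We make no comparison with Trimble's tetracategories.

The closest precedent for $\Flex$ is Campbell's model category of flexible $2$-categories \cite{Campbell}. We borrow its definition, its terminology and the shape of its generating cofibrations. In that dimension the Gray tensor product already exists on all $2$-categories, whereas here the tensor product has to be built. We build it by factorisation, following the idea of \cite{BG17}, and the difficulty is then closedness. This is deduced from (A), whose proof uses the ternary symmetry of \cite{BL2}. A relation between braided skew structures and braidings on coalgebras appears in \cite[Section~4]{BLack}, and a different closed structure on Gray-categories in \cite{Miranda}. Result (D) uses Haugseng's rectification theorem \cite{Haugseng}. Semi-strictification theorems in all dimensions, for structures of other kinds, are due to Paoli \cite{Paoli} and to Chanavat and Hadzihasanovic \cite{CH}.

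The paper is arranged as follows. Section~\ref{sect:background} collects background, and Sections~\ref{sect:coherence}, \ref{sect:tensor}, \ref{sect:model} and \ref{sect:four} prove (A), (B), (C) and (D) in turn. The appendices contain two technical results, one on copowers and one on rewriting.

\section{Background on Gray-categories and pseudo multimaps}\label{sect:background}

\subsection{Gray-categories and sesquicategories}
We write $K\otimes L$ for the Gray tensor product of $2$-categories, and $[K,L]$ for the $2$-category of $2$-functors, pseudonatural transformations and modifications. In a Gray-category, $\psi\cdot\alpha$ denotes vertical composition of $2$-cells and $\psi:\alpha$ an interchange cell. The free arrow is $\two$.

Discarding the $3$-cells of a Gray-category $\cc$ leaves a sesquicategory $\tau\cc$, that is, a $2$-category without the interchange law. The functor $\tau$ preserves colimits, since it has a right adjoint $\ch$ which inserts one $3$-cell between any two parallel $2$-cells.

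A Gray-functor is \emph{$3$-fully faithful} if it is bijective on the $3$-cells between each parallel pair of $2$-cells. A sesquifunctor $p\colon S\to\tau\cc$ lifts to a $3$-fully faithful $p^*\cc\to\cc$, where $\tau(p^*\cc)=S$ and a $3$-cell $\alpha\to\alpha'$ of $p^*\cc$ is a $3$-cell $p\alpha\to p\alpha'$ of $\cc$. The following property is immediate (see \cite[Section~2.1]{Gohla}).
\begin{enumerate}
\item[(L)] If $P\colon\cd\to\cc$ is $3$-fully faithful, then a Gray-functor $\ce\to\cd$ amounts to a sesquifunctor $\tau\ce\to\tau\cd$ and a Gray-functor $\ce\to\cc$ inducing the same map $\tau\ce\to\tau\cc$.
\end{enumerate}
We say that a cell of $\cd$ \emph{lies over} its image under $P$.

\subsection{The model structures}
The following facts are due to Lack \cite{Lack02,Lack04,Lack11}. The category $\TCat$ is a proper combinatorial model category whose weak equivalences are the biequivalences. Its generating cofibrations $i_0,i_1,i_2,i_3$ respectively adjoin an object, adjoin a $1$-cell, adjoin a $2$-cell, and identify two parallel $2$-cells. It is a monoidal model category for $\otimes$ and satisfies the monoid axiom. The comparison $K\otimes L\to K\times L$ is a trivial fibration (see also \cite{BG17}).

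The category $\GCat$ is a combinatorial model category whose weak equivalences are the triequivalences. Its generating cofibrations are $\emptyset\to1$ and the $\Sigma i_k$, where $\Sigma K$ has two objects and a single non-trivial hom $K$. Thus a trivial fibration is surjective on objects, full on $1$-cells and on $2$-cells, and $3$-fully faithful. In both model categories all objects are fibrant, and the weak equivalences are closed under finite products, coproducts and filtered colimits.

\subsection{Flexible Gray-categories}
A Gray-category is \emph{flexible} if its underlying category is free on a graph. The generating $1$-cells, or \emph{atoms}, are then uniquely determined. A $1$-cell is \emph{short} if it is an atom or an identity. The morphisms of $\Flex$ are the Gray-functors which preserve short $1$-cells. The letters $\cx,\cy,\cz$ always denote flexible Gray-categories.

The category $\Flex$ is the bipullback of the underlying category functor $\GCat\to\Cat$ along the free category functor on reflexive graphs. Both are left adjoints between locally presentable categories. Hence $\Flex$ is locally presentable and its inclusion into $\GCat$ preserves colimits \cite{Bird}. The inclusion reflects isomorphisms, and so reflects colimits too.

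Its right adjoint $Q$ is Gohla's resolution \cite[Section~2]{Gohla}. The $1$-cells of $Q\ca$ are the paths of non-identity $1$-cells of $\ca$, and the higher cells between two paths are those of $\ca$ between their composites. The counit $\epsilon\colon Q\ca\to\ca$ is a trivial fibration, and so the unit $\delta\colon\cx\to Q\cx$ is a weak equivalence. There is a pseudomap $\eta\colon\ca\rightsquigarrow Q\ca$ which sends $f$ to the short $1$-cell $[f]$ lying over it. It satisfies $\epsilon\eta=1$, and each pseudomap out of $\ca$ is uniquely of the form $H\eta$ with $H$ a Gray-functor.

\subsection{Pseudo multimaps}
We use the skew multicategory of pseudo multimaps of \cite{BL1}, as presented in \cite[Section~4]{BL2}, and only in arities at most $3$. Its internal hom $\psd(\cb,\cc)$ consists of pseudomaps, pseudo-transformations, pseudo-modifications and perturbations.

A \emph{bimap} (loose pseudo binary map) $F\colon\ca,\cb\to\cc$ has the following data, indexed by objects $a,b$, $1$-cells $f,g$ and $2$-cells $\alpha,\beta$ of $\ca$ and $\cb$ respectively:
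\begin{itemize}
\item pseudomaps $F^a\colon\cb\rightsquigarrow\cc$ and $F_b\colon\ca\rightsquigarrow\cc$ agreeing on objects;
\item adjoint equivalences $\Theta^f_g=(f^o_g\dashv f_g)$, where $f_g\colon F^{a'}(g)F_b(f)\to F_{b'}(f)F^a(g)$, which are identities if $f$ or $g$ is;
\item invertible $3$-cells $f_\beta$ and $\alpha_g$, natural in the $3$-cells of $\cb$ and $\ca$;
\item invertible $3$-cells $F^f_{g_2,g_1}$ and $F_g^{f_2,f_1}$ comparing $f_{g_2g_1}$ and $(f_2f_1)_g$ with the evident pastings.
\end{itemize}
The \emph{structure cells} of $F$ are the cocycles of $F^a$ and $F_b$ together with the cells in the last three items. Apart from those for the pseudomaps and those just mentioned, the axioms are equations between $3$-cells.

The bimap is \emph{tight} if the $F_b$ are Gray-functors, the $F_g^{f_2,f_1}$ are identities, and $\Theta^{f_2f_1}_g$ is the pasting of $\Theta^{f_2}_g$ and $\Theta^{f_1}_g$. We call it \emph{right-tight} if the corresponding conditions hold in the second variable. We need the following results.

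\begin{enumerate}[(M1)]
\item A ternary map consists of its binary components, obtained by fixing an object in one variable, and of $3$-cells called incubators. The incubators of $G\circ_1F$ and $G\circ_2F$ are pastings of structure $3$-cells of $G$ and their inverses, whiskered by cocycles of $G$ and their inverses \cite[Appendix~C]{BL2}. Composition with a Gray-functor, on either side, acts cell by cell.
\item Multimaps $\ca_1,\dots,\ca_n\to\psd(\cb,\cc)$ correspond naturally to multimaps $\ca_1,\dots,\ca_n,\cb\to\cc$. For $n\geq1$ tight maps correspond to tight maps. Composing with the evaluation $\ev_b$ corresponds to taking the component at $b$ \cite[Lemma~4.1]{BL2}.
\item There is a universal tight bimap $\ca,\cb\to\ca\otimes_p\cb$. Substituting one such into the first variable of another gives a universal tight ternary map. By (M2), substituting $\eta$ gives a bijection from tight multimaps with first variable $Q\ca$ to all multimaps with first variable $\ca$.
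\item There is a natural bijection $\beta^2$ exchanging the variables of a bimap, given by reversing the $\Theta^f_g$ and taking mates \cite[Section~5.1]{BL2}. It therefore takes right-tight bimaps to tight ones. There is also a bijection $\beta^3_2$ from tight maps $\ca,\cb,\cc\to\cd$ to tight maps $\ca,\cc,\cb\to\cd$, which leaves unchanged the components at objects of $\cb$ and of $\cc$ \cite[Section~6.1]{BL2}.
\end{enumerate}

\section{A coherence theorem for the skew tensor product}\label{sect:coherence}

In $\ca\times\cb$, cells from different factors commute strictly and have identity interchange cells. So there is a tight bimap $\pi\colon\ca,\cb\to\ca\times\cb$ with $\pi^a=(a,-)$ and $\pi_b=(-,b)$, all of whose structure cells are identities. It induces a natural Gray-functor
\[P\colon\ca\otimes_p\cb\to\ca\times\cb.\]
We analyse $P$ by a Yoneda argument, which avoids any manipulation of generators and relations.

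\begin{thm}\label{thm:coherence}
For all Gray-categories $\ca$ and $\cb$, the Gray-functor $P$ is a trivial fibration.
\end{thm}

\begin{proof}
Let $F\colon\ca,\cb\to\ct=\ca\otimes_p\cb$ be the universal tight bimap. Testing its universal property on codiscrete Gray-categories shows that the objects of $\ct$ are the pairs $(a,b)$. Each $1$-cell of $\ct$ is a composite of $1$-cells $F_b(f)$ and $F^a(g)$, since $F$ factors through the sub-Gray-category formed by these composites and all higher cells between them.

Fix $x=(a,b)$ and write $F^a=\bar F\eta$, where $\bar F\colon Q\cb\to\ct$ is a Gray-functor. For $y=(a',b')$ consider the $2$-functor
\[J_y\colon\ca(a,a')\otimes Q\cb(b,b')\xrightarrow{F_{b'}\otimes\bar F}\ct((a,b'),y)\otimes\ct(x,(a,b'))\xrightarrow{\ \circ\ }\ct(x,y).\]
The composite $P_{x,y}J_y$ is the comparison from the Gray tensor product to the cartesian product, followed by $1\times\epsilon$. It is therefore a trivial fibration. We will construct a $2$-functor $E$ with $J_yE\simeq1$.

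Let $\cg$ be a small full sub-Gray-category of the Gray-category of $2$-categories which is closed under $\otimes$ and contains the homs of $\ca$, $Q\cb$ and $\ct$. Put $\ce=\psd(\cb,\cg)$. By (M2) the tight bimap $\ct(x,-)\circ F$ corresponds to a Gray-functor
\[N\colon\ca\to\ce,\qquad Na'=\ct(x,-)\circ F^{a'},\qquad \ev_{b'}N=\ct(x,-)\circ F_{b'}.\]
Let $M_0=Q\cb(b,-)\circ\eta\in\ce$. The action of $\bar F$ on homs is a Gray-natural transformation $Q\cb(b,-)\to\ct(x,\bar F-)$, and so a pseudo-transformation whose higher components are identities. Whiskering it by $\eta$ gives a $1$-cell $h\colon M_0\to Na$ of $\ce$.

By Proposition~\ref{prop:copowers}, $\ce$ has copowers $K\cdot M_0$ by objects $K\in\cg$, and they are computed pointwise. Hence there is a Gray-functor $M=\ca(a,-)\cdot M_0\colon\ca\to\ce$. The Gray-natural family
\[\ca(a,a')\xrightarrow{N}\ce(Na,Na')\xrightarrow{\ce(h,1)}\ce(M_0,Na')\]
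transposes to a Gray-natural transformation $J\colon M\to N$. Evaluating this family at $b'$ shows that $\ev_{b'}(J_{a'})$ is the $2$-functor $J_{(a',b')}$ defined above.

Regard $J$ as a Gray-functor $\ca\to\psd(\two,\ce)$ taking values in strictly commuting squares. By (M2) this is a tight ternary map $\ca,\two,\cb\to\cg$, whose component at $1\in\two$ is $\ct(x,-)\circ F$. Applying $\beta^3_2$ gives a tight ternary map $\ca,\cb,\two\to\cg$, and hence a Gray-functor
\[\Phi\colon\ct\to\psd(\two,\cg).\]
By (M4), $\Phi(y)$ is the arrow $J_y$, and $\ev_1\Phi\circ F=\ct(x,-)\circ F$. Universality of $F$ gives $\ev_1\Phi=\ct(x,-)$. Put $\Phi_0=\ev_0\Phi$.

At $w\colon x\to y$, the pseudo-transformation $\Phi(w)$ provides an equivalence
\[J_y\circ\Phi_0(w)\longrightarrow\ct(x,w)\circ J_x\qquad\text{in }[\Phi_0x,\ct(x,y)].\]
The values of $\Phi$ on $2$-cells and $3$-cells make these equivalences pseudonatural in $w\in\ct(x,y)$. Now evaluate at the object $(1_a,1_b)\in\Phi_0x$, which $J_x$ sends to $1_x$. We obtain a pseudonatural equivalence $J_yE\simeq1$, where $E=\Phi_0(-)(1_a,1_b)$.

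Thus $J_y$ has a right inverse up to equivalence. It also has a left inverse up to equivalence, because $P_{x,y}J_y$ is a biequivalence. So $J_y$ and $P_{x,y}$ are biequivalences. In particular, $P$ is $3$-fully faithful.

Since $P_{x,y}J_y$ is surjective on objects, $P$ is full on $1$-cells. Finally, the cells $f_g$ reorder any $w\colon x\to y$ into a $1$-cell in the image of $J_y$, and the cells $f^o_g$ give a $2$-cell in the opposite direction. Both $2$-cells lie over identities. As $P_{x,y}J_y$ is full on $1$-cells, it follows that $P$ is full on $2$-cells.
\end{proof}

\section{Constructing the symmetric monoidal structure}\label{sect:tensor}

\subsection{The tensor product}
Given flexible $\cx_1,\dots,\cx_n$, let $S(\cx_1,\dots,\cx_n)$ be the sesquicategory presented by the requirement that a sesquifunctor from it to a sesquicategory $Z$ consists of:
\begin{enumerate}[(S1)]
\item a function $\prod_i\ob\cx_i\to\ob Z$, extended to a sesquifunctor $\tau\cx_i\to Z$ for each $i$ and each choice of objects in the other variables;
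\item for each ordered pair $i\neq j$, atoms $f\in\cx_i$ and $g\in\cx_j$, and objects in the other variables, a $2$-cell $\sigma_{f,g}\colon gf\to fg$ between the two paths around the square formed by $f$ and $g$.
\end{enumerate}
We call the generators $\sigma_{f,g}$ \emph{swaps}. They satisfy no equations. With the convention that $\sigma_{f,g}$ is an identity when $f$ or $g$ is, $S$ is functorial on $\Flex^n$. The underlying category of $S(\cx_1,\dots,\cx_n)$ is free on the $1$-cells $(x_1,\dots,f,\dots,x_n)$ with $f$ an atom. There is a natural sesquifunctor $p\colon S(\cx_1,\dots,\cx_n)\to\tau(\prod_i\cx_i)$ sending swaps to identities.

\begin{defn}
We set $\cx_1\boxtimes\dots\boxtimes\cx_n=p^*(\prod_i\cx_i)$, and write $P$ for its projection to $\prod_i\cx_i$.
\end{defn}

Swaps connect each $1$-cell, in both directions, to one whose factors are sorted by variable. Hence $P$ is full on $2$-cells, and so is a trivial fibration.

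\begin{prop}
$(\Flex,\boxtimes,1)$ is a symmetric monoidal category.
\end{prop}

\begin{proof}
Functoriality follows from (L). The atoms of $\cx\boxtimes\cy$ are the $(f,y)$ and $(x,g)$ with $f$ and $g$ atoms. So a sesquifunctor out of $S(\cx\boxtimes\cy,\cz)$ unpacks into exactly the data (S1) and (S2) for $S(\cx,\cy,\cz)$, as does one out of $S(\cx,\cy\boxtimes\cz)$. Likewise $S(\cx,\cy)\cong S(\cy,\cx)$ and $S(1,\cx)\cong\tau\cx\cong S(\cx,1)$. These natural isomorphisms lie over the constraints of the cartesian product, and so lift uniquely by (L). The axioms hold on the generators of the sesquicategories and hold in the products, so they follow from (L) again.
\end{proof}

\subsection{Closedness}

\begin{prop}\label{prop:compare}
There is an isomorphism $\cx\otimes_p\cb\cong\cx\boxtimes Q\cb$ over $\cx\times\cb$, natural in $\cx\in\Flex$ and $\cb\in\GCat$. For an atom $f$, it takes $f_g$ to $\sigma_{f,[g]}$ and $f^o_g$ to $\sigma_{[g],f}$.
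\end{prop}

\begin{proof}
Sesquifunctors $\tau(\cx\otimes_p\cb)\to Z$ correspond to tight bimaps $F\colon\cx,\cb\to\ch Z$. In $\ch Z$ all $3$-dimensional data exist uniquely, and parallel $3$-cells are equal. So $F$ amounts to sesquifunctors $\tau\cx\to Z$ and $\tau Q\cb\to Z$ as in (S1), together with $2$-cells $f_g$ and $f^o_g$ which are trivial at identities and take composites in $f$ to pastings. As $\cx$ is flexible, these $2$-cells can be chosen freely for $f$ an atom and $g$ a non-identity, and the rest are then determined. This is (S2), so $\tau(\cx\otimes_p\cb)\cong S(\cx,Q\cb)$.

This isomorphism is natural and lies over $\tau(\cx\times\cb)$. Both $\cx\boxtimes Q\cb$ and, by Theorem~\ref{thm:coherence}, $\cx\otimes_p\cb$ are $3$-fully faithful over $\cx\times\cb$. Now apply (L).
\end{proof}

Let $f\in\cx$ be short and let $v\in\cy$ be any $1$-cell. Write $\sigma_{f,v}\colon vf\to fv$ and $\sigma_{v,f}\colon fv\to vf$ for the composites of whiskered swaps which move $f$ past the atoms of $v$ one at a time. An \emph{arbitrary} Gray-functor $H\colon\cy\to\cy'$ between flexible Gray-categories then induces a Gray-functor
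\[\cx\boxtimes H\colon\cx\boxtimes\cy\to\cx\boxtimes\cy'\]
by (L). It lies over $1\times H$, acts by $1$ and $H$ in the separate variables, and sends $\sigma_{f,g}$ and $\sigma_{g,f}$ to $\sigma_{f,Hg}$ and $\sigma_{Hg,f}$. It consequently sends $\sigma_{f,v}$ to $\sigma_{f,Hv}$ and $\sigma_{v,f}$ to $\sigma_{Hv,f}$, so the construction is functorial in $H$. It is natural in $\cx\in\Flex$, and it agrees with the earlier meaning of $\cx\boxtimes H$ when $H$ is in $\Flex$.

\begin{thm}\label{thm:closed}
$(\Flex,\boxtimes,1)$ is symmetric monoidal closed. The internal hom from $Q\cb$ to $Q\cc$ is $Q\psd(\cb,\cc)$.
\end{thm}

\begin{proof}
The maps $\cx\boxtimes\delta$ and $\cx\boxtimes\epsilon$ exhibit $-\boxtimes\cy\colon\Flex\to\GCat$ as a retract of $-\boxtimes Q\cy\cong-\otimes_p\cy$. The latter preserves colimits, as the skew structure is closed, and hence so does the former. Since colimits are reflected by the inclusion, $-\boxtimes\cy$ is a cocontinuous endofunctor of the locally presentable category $\Flex$. It therefore has a right adjoint. The last claim follows from the natural bijections
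\[\Flex(\cx\boxtimes Q\cb,Q\cc)\cong\GCat(\cx\otimes_p\cb,\cc)\cong\Flex(\cx,Q\psd(\cb,\cc)).\qedhere\]
\end{proof}

\subsection{Recovering the skew symmetry}\label{sec:unique}
For $m,n\geq1$, let $O^{m,n}$ be the free category on two parallel paths of lengths $m$ and $n$. The two composites define a functor $O^{1,1}\to O^{m,n}$. For $k=1,2,3$, the generating cofibration $\Sigma i_k$ is a map under $O^{1,1}$, and cobase change along this functor gives a morphism $i_k^{m,n}$ of $\Flex$. Let $D^{m,n}$ be the codomain of $i_2^{m,n}$, which is the free $3$-cell on $O^{m,n}$. Every parallel pair of $1$-cells of $\cx$ comes from a morphism $O^{m,n}\to\cx$ of $\Flex$, and so every $3$-cell comes from a morphism $D^{m,n}\to\cx$ of $\Flex$.

\begin{thm}\label{thm:unique}
There is exactly one natural isomorphism $s\colon(\ca\otimes_p\cb)\otimes_p\cc\to(\ca\otimes_p\cc)\otimes_p\cb$, namely the symmetry of \cite[Theorem~6.12]{BL2}. For flexible $\ca$, it is the map $\ca\boxtimes Q\cb\boxtimes Q\cc\to\ca\boxtimes Q\cc\boxtimes Q\cb$ given by the symmetry of $\boxtimes$.
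\end{thm}

\begin{proof}
The counit $Q\ca\to\ca$ is an epimorphism, and left adjoints preserve epimorphisms. So any such $s$ is determined by its components at flexible $\ca$. It therefore suffices to show that each natural automorphism $\theta$ of the functor
\[\Flex\times\GCat^2\to\GCat,\qquad(\cx,\cb,\cc)\mapsto\cx\boxtimes Q\cb\boxtimes Q\cc\]
is the identity. By naturality with respect to maps out of $1$, it fixes objects.

An automorphism of $D^{m,n}$ or $QD^{m,n}$ which fixes objects is the identity. Indeed, it fixes atoms, since distinct parallel atoms are distinguished by the direction of the $2$-cells between them. It then fixes higher cells, since the category of $2$-cells between two $1$-cells is $\emptyset$, $1$ or $\two$. Each morphism $D^{m,n}\to Q\cb$ of $\Flex$ factors through $QH$ for some $H\colon D^{m,n}\to\cb$. So naturality shows that $\theta$ is the identity whenever two of its three arguments are $1$.

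By naturality with respect to maps out of $1$ and into $1$, it follows that $\theta$ fixes the generators (S1) and that $P\theta=P$. Each swap is the image of a swap in $\two\boxtimes\two$ under a map induced by a morphism of $\Flex\times\GCat^2$; here we use $Q\two=\two$. An automorphism of $\two\boxtimes\two$ which fixes $1$-cells fixes both swaps, as these are its only indecomposable $2$-cells and they are not parallel. Thus $\tau\theta=1$, and $\theta=1$ by (L).
\end{proof}

\section{Verifying the axioms for a monoidal model category}\label{sect:model}

\subsection{The model structure}
Let $I$ consist of the morphisms $\emptyset\to1$, $\Sigma i_0\colon1+1\to\two$ and $i_k^{m,n}$ of $\Flex$, and let $I'=I\setminus\{\emptyset\to1\}$. By Section~\ref{sec:unique}, a morphism has the right lifting property with respect to $I$ just when it is surjective on objects, full on short $1$-cells, full on $2$-cells and $3$-fully faithful. Such a morphism is full on all $1$-cells, since paths can be lifted one atom at a time. It is therefore a trivial fibration in $\GCat$.

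\begin{prop}\label{prop:model}
$\Flex$ has a combinatorial model structure whose weak equivalences are the triequivalences and whose cofibrations are generated by $I$. The members of $I$ have cofibrant domains. The inclusion into $\GCat$ is a left Quillen equivalence.
\end{prop}

\begin{proof}
We check the hypotheses of Smith's theorem \cite[Theorem~1.7]{Beke}. The weak equivalences satisfy two-out-of-three and are closed under retracts. They form an accessible class, being the preimage of one under a left adjoint. They contain the $I$-injective maps, as we have just seen. The inclusion preserves colimits and sends $I$ to cofibrations, so the $I$-cofibrations which are weak equivalences are closed under pushout and transfinite composition. This gives the model structure and shows that the inclusion is left Quillen.

Since $\epsilon$ is a weak equivalence, a map $\cx\to\ca$ is one just when its transpose $\cx\to Q\ca$ is. So we have a Quillen equivalence. The domains of the members of $I$ are visibly finite $I$-cell complexes.
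\end{proof}

We write $i\pp j$ for the pushout-product of two morphisms.

\begin{lemma}\label{lem:cof}
For $i,j\in I'$ and any $\cz\in\Flex$, both $\cz\boxtimes i$ and $i\pp j$ are cofibrations.
\end{lemma}

\begin{proof}
A morphism of $\Flex$ is a cofibration if its underlying sesquifunctor freely adjoins a set of atoms and then a set of $2$-cells. Indeed, to lift it against an $I$-injective map, lift the new atoms, then the new $2$-cells, and apply (L).

By the presentation of $S$, the map $\tau(\cz\boxtimes\Sigma i_0)$ freely adjoins atoms and then swaps. The map $\tau(\cz\boxtimes i_1^{m,n})$ freely adjoins one $2$-cell for each object of $\cz$. For $k=2,3$ the map $\tau(\cz\boxtimes i_k^{m,n})$ is invertible.

Next, $i\colon\cx\to\cx'$ and $j\colon\cy\to\cy'$ are bijective on objects and injective on atoms. As $\tau$ preserves pushouts, a sesquifunctor out of the domain of $\tau(i\pp j)$ consists of the data (S1) for $(\cx',\cy')$, together with the data (S2) for those pairs of atoms of which at least one comes from $\cx$ or $\cy$. So $\tau(i\pp j)$ freely adjoins the remaining swaps.
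\end{proof}

\subsection{Left properness}
Here we follow the method of Batanin and Berger \cite{BB}. A map $A\to B$ is an \emph{$h$-cofibration} if $-+_AB$ preserves weak equivalences between objects under $A$. When weak equivalences are closed under filtered colimits, $h$-cofibrations are closed under pushouts, transfinite composites and retracts. A model category is left proper just when all of its cofibrations are $h$-cofibrations.

\begin{prop}\label{prop:proper}
$\GCat$ and $\Flex$ are left proper.
\end{prop}

\begin{proof}
The second claim follows from the first and Proposition~\ref{prop:model}. For the first, $\emptyset\to1$ is clearly an $h$-cofibration, so consider $\Sigma i$ with $i=i_k$.

Let $\cc'$ be obtained from $\cc$ by a pushout of $\Sigma i$, attached at objects $c,d$. We use the standard filtration of a free extension of enriched categories (\cite[Section~6]{SS00}, \cite[Section~6]{SS03}). It says that $\cc'$ has the objects of $\cc$, and that $\cc'(x,y)$ is the colimit of a sequence $\cc(x,y)=C_0\to C_1\to\cdots$ in which $C_{r-1}\to C_r$ is a pushout of
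\[Z_r\otimes i^{\pp r},\qquad\text{where } Z_r=\cc(d,y)\otimes\cc(d,c)^{\otimes(r-1)}\otimes\cc(x,c).\]
These pushouts are natural in $\cc$.

If $k=0$ then $C_r=C_{r-1}+Z_r$. If $k\geq1$, then the underlying functor of $Z_r\otimes i$ freely adjoins a set of arrows, which is empty for $k\geq2$. So $Z_r\otimes i$ is a cofibration of $2$-categories, and hence so is $Z_r\otimes i^{\pp r}=(Z_r\otimes i)\pp i^{\pp(r-1)}$.

Now let $\cc\to\cd$ be a triequivalence. It induces biequivalences on the domain and codomain of each $Z_r\otimes i^{\pp r}$, because $\otimes$ is naturally weakly equivalent to $\times$. By the gluing lemma in the left proper category $\TCat$, it induces biequivalences on all the $C_r$, and so on their colimit. Thus $\cc'\to\cd'$ is locally a biequivalence. It is surjective on objects up to equivalence because $\cc\to\cd$ is.
\end{proof}

\subsection{The monoidal model category}
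Recall that the \emph{monoid axiom} requires all transfinite composites of pushouts of maps $\cz\boxtimes j$, with $j$ a trivial cofibration, to be weak equivalences.

\begin{thm}\label{thm:model}
$(\Flex,\boxtimes,1)$ is a left proper combinatorial symmetric monoidal model category, Quillen equivalent to $\GCat$. Its unit is cofibrant, it satisfies the monoid axiom, and $\boxtimes$ preserves all weak equivalences.
\end{thm}

\begin{proof}
The last claim holds because $P\colon\cx\boxtimes\cy\to\cx\times\cy$ is a natural weak equivalence. By Lemma~\ref{lem:cof} and closedness, pushout-products of cofibrations are cofibrations.

Let $i\colon\cx\to\cx'$ belong to $I$ and let $j$ be a trivial cofibration. Since $\cx$ is cofibrant, $\cx\boxtimes j$ is a trivial cofibration. The weak equivalence $\cx'\boxtimes j$ is a pushout of $\cx\boxtimes j$ followed by $i\pp j$. So $i\pp j$ is a trivial cofibration, and by closedness the same then holds for every cofibration $i$.

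For the monoid axiom, note that $\cz\boxtimes i$ is an $h$-cofibration for each $i\in I$. This is clear for $\emptyset\to1$, and follows from Lemma~\ref{lem:cof} and Proposition~\ref{prop:proper} otherwise. Hence $\cz\boxtimes j$ is both an $h$-cofibration and a weak equivalence. To push it out along any map, factor that map as a cofibration followed by a weak equivalence. The first pushout is a weak equivalence by left properness. The second is one by the $h$-cofibration property and two-out-of-three. Finally, weak equivalences are closed under transfinite composition.
\end{proof}

The monoidal structure on the homotopy category in \cite{BL3} is derived from the left-sharp tensor product $\ca\otimes_\sharp\cb$. This classifies the tight bimaps $F$ for which each $F^a$ is a Gray-functor.

\begin{cor}
The derived functor of $\otimes_\sharp$ is the cartesian product.
\end{cor}

\begin{proof}
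Applying the small object argument for $I'$ to $\ob\ca\to Q\ca$ gives a cofibrant replacement $\cx$ of $\ca$ such that $\ob\cx\to\cx$ is a relative $I'$-cell complex. By Lemma~\ref{lem:cof} and Proposition~\ref{prop:compare}, $\ob\cx\times Q\cb\to\cx\otimes_p\cb$ is a cofibration. The pushout of $\ob\cx\times\epsilon$ along it is $\cx\otimes_p\cb\to\cx\otimes_\sharp\cb$, which is thus a weak equivalence. By Theorem~\ref{thm:coherence}, so is the natural map $\cx\otimes_\sharp\cb\to\cx\times\cb$.
\end{proof}

\section{Semi-strictification of weak $4$-categories}\label{sect:four}

\subsection{Weak $4$-categories}
Following \cite[Section~6.1]{GH}, let $\Wk_0$ be the category of sets, and let $\Wk_{n+1}$ be the $\infty$-category of $\infty$-categories enriched in $(\Wk_n,\times)$. The objects of $\Wk_n$ are the \emph{weak $n$-categories}. We write $\cv[W^{-1}]$ for the $\infty$-categorical localisation of a category at its weak equivalences.

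If $\cv$ is a monoidal model category, a $\cv$-functor is a \emph{weak equivalence} when it is one on each hom and is essentially surjective on homotopy categories. We use Haugseng's rectification theorem \cite[Theorem~1.1 and Section~5]{Haugseng} in the following form. Let $\cv$ be a left proper combinatorial symmetric monoidal model category satisfying the monoid axiom, in which the unit and the domains of the generating cofibrations are cofibrant. Then $\cv\text{-}\Cat[W^{-1}]$ is equivalent to the $\infty$-category of $\infty$-categories enriched in $\cv[W^{-1}]$.

\begin{prop}\label{prop:weak}
$\FCat[W^{-1}]\simeq\Wk_4$.
\end{prop}

\begin{proof}
Apply the theorem to sets, with the isomorphisms as weak equivalences, and then to $(\Cat,\times)$. This gives $\TCat[W^{-1}]\simeq\Wk_2$.

A symmetric monoidal $\infty$-category is cartesian when its unit is terminal and the resulting projections exhibit each tensor product as a product \cite[Section~2.4.1]{HA}. Because of the weak equivalence $K\otimes L\to K\times L$, this applies to $(\TCat[W^{-1}],\otimes)$, as is also observed in \cite{Stenzel}. So a third application gives
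\[\Flex[W^{-1}]\simeq\GCat[W^{-1}]\simeq\Wk_3.\]
The weak equivalence $\cx\boxtimes\cy\to\cx\times\cy$ shows in the same way that $\boxtimes$ induces the cartesian structure on $\Wk_3$. By Proposition~\ref{prop:model} and Theorem~\ref{thm:model}, we may apply the theorem a fourth time.
\end{proof}

\subsection{Loose $4$-categories and $4$-teisi}
A \emph{loose $4$-category} \cite{BL3} is a category enriched in the multicategory of loose pseudo multimaps. It thus has hom Gray-categories, and composition bimaps $m$ satisfying $m\circ_1m=m\circ_2m$ and the unit laws. A \emph{strict $4$-functor} is an enriched functor which acts on homs by Gray-functors.

\begin{defn}
A bimap $F$ is \emph{strict} if all $F^a$ and $F_b$ are Gray-functors, and the cells $F^f_{g_2,g_1}$ and $F_g^{f_2,f_1}$ and the units and counits of the $\Theta^f_g$ are identities. A \emph{$4$-tas} (plural \emph{$4$-teisi}) is a loose $4$-category whose composition bimaps are strict. With the strict $4$-functors, these form the category $\Teisi$.
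\end{defn}

A strict bimap is both tight and right-tight. The definition follows the description in \cite{BL3} of Crans' notion as a sharp $4$-category satisfying an invertibility constraint.

To compare these structures with $\Flex$-categories, let $\phi=\phi_{\cx,\cy}$ be the tight bimap
\[\cx,\cy\longrightarrow\cx\otimes_p\cy\cong\cx\boxtimes Q\cy\xrightarrow{\cx\boxtimes\epsilon}\cx\boxtimes\cy.\]
By construction it is natural in $\cx,\cy\in\Flex$ and satisfies $P\phi=\pi$. Its components $\phi^x$ and $\phi_y$ are the inclusions. For short $f$ and any $1$-cell $v$, it has $f_v=\sigma_{f,v}$ and $f^o_v=\sigma_{v,f}$.

\begin{lemma}\label{lem:phi}
\begin{enumerate}[(i)]
\item $\phi\circ_2\eta\colon\cx,\cb\to\cx\boxtimes Q\cb$ is the universal tight bimap.
\item $\phi\circ_1\eta\colon\ca,\cy\to Q\ca\boxtimes\cy$ is right-tight.
\item $\phi\circ_1\phi=\phi\circ_2\phi\colon\cx,\cy,\cz\to\cx\boxtimes\cy\boxtimes\cz$.
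\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Proposition~\ref{prop:compare} and tightness, the two bimaps have the same cells in dimensions at most $2$. Both become $\pi$ on composing with the $3$-fully faithful map to $\cx\times\cb$, because $\epsilon\eta=1$. So they are equal.

(ii) For short $f$, the cells $\sigma_{f,v}$ and $\sigma_{v,f}$ take composites in $v$ to pastings. The remaining conditions are equations between parallel $3$-cells lying over identities, and so they hold.

(iii) By naturality of $\phi$, the component of either side at $x$ is $\phi_{\cy,\cz}$ followed by the inclusion $(x,-,-)$. The components at $y$ and $z$ agree similarly. The incubators are therefore parallel. By (M1) they lie over identities of $\cx\times\cy\times\cz$, so they are equal.
\end{proof}

It follows that a $\Flex$-category $\ck$ with composition $m$ gives a loose $4$-category $U\ck$, with the same homs and with composition $m\phi$. This construction takes $\Flex$-functors to strict $4$-functors.

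For the opposite direction, let $\phi_0$ be the object of $1$, and let $\phi_1=1$, $\phi_2=\phi$ and $\phi_3=\phi\circ_1\phi$.

\begin{prop}\label{prop:loose}
For $n\leq3$, the assignment $h\mapsto\bar h=\epsilon h\phi_n(\eta,\dots,\eta)$ is a bijection from morphisms $Q\ca_1\boxtimes\dots\boxtimes Q\ca_n\to Q\cb$ of $\Flex$ to loose multimaps $\ca_1,\dots,\ca_n\to\cb$. These bijections preserve identities and substitution.
\end{prop}

\begin{proof}
Bijectivity follows from the adjunction, Lemma~\ref{lem:phi}(i) and (M3). Identities are preserved since $\epsilon\eta=1$. Next, we have
\[h\phi_n(\eta,\dots,\eta)=\eta\bar h.\]
Indeed, both sides become $\bar h$ on composing with $\epsilon$, and both send $1$-cells to short $1$-cells. This suffices, since $\epsilon$ is injective on objects and short $1$-cells, and faithful on higher cells. By this equation, naturality of $\phi$ and Lemma~\ref{lem:phi}(iii), the composite $k(1\boxtimes\dots\boxtimes h\boxtimes\dots\boxtimes1)$, for $k$ of arity $r$, is sent to $\epsilon k\phi_r(\eta,\dots,\eta\bar h,\dots,\eta)=\bar k\circ_i\bar h$.
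\end{proof}

So applying $Q$ to the homs of a loose $4$-category $\cl$ gives a $\Flex$-category $Q\cl$, and hence a weak $4$-category. We call a strict $4$-functor $H$ a \emph{weak equivalence} if $QH$ is one. This says that $H$ is locally a triequivalence and is surjective on objects up to equivalence.

\begin{lemma}\label{lem:units}
\begin{enumerate}[(i)]
\item For each $\Flex$-category $\ck$, the maps $\delta$ form a $\Flex$-functor $\ck\to QU\ck$.
\item For each $4$-tas $\cl$, the maps $\epsilon$ form a strict $4$-functor $UQ\cl\to\cl$.
\end{enumerate}
Both are natural weak equivalences.
\end{lemma}

\begin{proof}
Only the preservation of composition needs proof.

(i) Let $h\colon Q\cx\boxtimes Q\cy\to Q(\cx\boxtimes\cy)$ satisfy $\bar h=\phi$. Then $\epsilon h$ acts by $\epsilon$ in each variable, and for atoms $f,g$ it sends $\sigma_{[f],[g]}$ and $\sigma_{[g],[f]}$ to $\sigma_{f,g}$ and $\sigma_{g,f}$. Moreover $P\epsilon h=(\epsilon\times\epsilon)P$, since both sides correspond to the bimap $\pi$. By (L) we get $\epsilon h(\delta\boxtimes\delta)=1$, that is, $h(\delta\boxtimes\delta)=\delta$. The composition of $QU\ck$ is $(Qm)h$, and $(Qm)h(\delta\boxtimes\delta)=\delta m$ as required.

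(ii) Let $F=\bar h\colon\ca,\cb\to\cc$ be a strict bimap. We must show that $\epsilon h\phi=F(\epsilon,\epsilon)$. Both sides are tight, so by (M3) it is enough to compare them after substituting $\eta$ in the first variable. The results are $\epsilon h(\phi\circ_1\eta)$ and $F\circ_2\epsilon$, which are right-tight by Lemma~\ref{lem:phi}(ii) and strictness. By (M3) and (M4), it is then enough to compare them after substituting $\eta$ in the second variable. Both become $F$.
\end{proof}

\subsection{Quotients by thin classes}
We will turn $U\ck$ into a $4$-tas by collapsing the unwanted $3$-cells. Call a class $\cn$ of invertible $3$-cells in a Gray-category $\cc$ \emph{closed} if it contains the identities and is closed under inverses, composition, and whiskering by $1$-cells and $2$-cells. Call it \emph{thin} if, in addition, any two parallel members are equal.

\begin{lemma}\label{lem:quotient}
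If $\cn$ is thin, there is a trivial fibration $q\colon\cc\to\cc/\cn$, bijective on objects and $1$-cells, which is universal among Gray-functors sending $\cn$ to identities.

Moreover, let $\ca$ and $\cb$ carry thin classes, and let $F\colon\ca,\cb\to\cd$ be a bimap whose components $F^a$ and $F_b$ are Gray-functors sending these classes to identities. Then $F$ factors uniquely through $(q,q)$.
\end{lemma}

\begin{proof}
Identify two $2$-cells if a member of $\cn$ joins them, and identify a $3$-cell $\Gamma$ with all its composites $\nu'\Gamma\nu$ where $\nu,\nu'\in\cn$. Classes of $3$-cells are composed by inserting the unique connecting member of $\cn$. The whiskerings and the composition of $2$-cells descend because $\cn$ is closed, and the interchange cells descend by their naturality. By thinness, each class of $3$-cells has exactly one member with given representatives as source and target. So $q$ is $3$-fully faithful, and the axioms for $\cc/\cn$ are images of those for $\cc$. The universal property is clear.

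The components $F^a$ and $F_b$ therefore descend. The only other data of $F$ indexed by higher cells are $f_\beta$ and $\alpha_g$. By their naturality in $3$-cells, these depend only on the classes of $\beta$ and $\alpha$. Each instance of an axiom for the descended data lifts to an instance for $F$.
\end{proof}

\subsection{Constructing the $4$-tas}
To ensure that the unwanted $3$-cells generate a thin class, we first replace $\ck$ by a $\Flex$-category $\ck^c$ which is free below the top dimension. It has the same objects as $\ck$. Below, juxtaposition denotes composition in $\ck$ or concatenation, and the dimension of a cell is its dimension in a hom.

\begin{itemize}
\item A \emph{word} $p$ from $x$ to $y$ is a composable list, possibly empty, of objects of homs of $\ck$. Its composite is $|p|\in\ck(x,y)$.
\item An \emph{edge} $e\colon p\to p'$ is a pair of parallel words together with a short $1$-cell $|e|\colon|p|\to|p'|$. Let $C(x,y)$ be the free category whose objects are the words from $x$ to $y$ and whose atoms are the composable triples $(p,e,q)$ of a word, an edge and a word. Setting $|(p,e,q)|=|p||e||q|$ defines a functor to the underlying category of $\ck(x,y)$.
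\item A \emph{face} $t\colon w\to w'$ is a pair of parallel arrows of some $C(x,y)$ together with a $2$-cell $|t|\colon|w|\to|w'|$.
\end{itemize}
Let $Z(x,y)$ be the sesquicategory obtained from $C(x,y)$ by freely adjoining two families of $2$-cells. The first consists of the composable triples $(p,t,q)$ with $t$ a face. The second, denoted by $\Omega$, contains two opposite $2$-cells $s$ and $\bar s$ for each composable quintuple $(p,e,q,e',r)$. These join the two paths of length two which apply the edges $e$ and $e'$ in either order.

Extend $|-|$ to $Z(x,y)$ by sending $(p,t,q)$ to $|p||t||q|$, and sending $s$ and $\bar s$ to the images of $\sigma_{|e|,|e'|}$ and $\sigma_{|e'|,|e|}$ under the fivefold composition of $\ck$. Put $\ck^c(x,y)=|-|^*\ck(x,y)$.

Composition is defined on the generators (S1) by concatenation. On the generators (S2), it sends the two swaps of the atoms $(p,e,q)$ and $(q',e',r)$ to the two cells of $(p,e,qq',e',r)$. It preserves atoms, and on generators it is associative, unital and compatible with $|-|$. By (L) we obtain a $\Flex$-category $\ck^c$ and a $\Flex$-functor $\ck^c\to\ck$. By the choice of words, edges and faces, this is locally a trivial fibration. The construction is functorial in $\ck$, and $\ck^c\to\ck$ is natural.

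Write $G$ for the composition bimaps of $U\ck^c$. In each hom of $\ck^c$, let $\cn$ be the closed class generated by the cells $G^u_{v_2,v_1}$ and by the units and counits of the adjoint equivalences $\Theta^u_v$ of $G$.

\begin{prop}\label{prop:thin}
The classes $\cn$ are thin, and are preserved by the Gray-functors $G^a$ and $G_b$.
\end{prop}

\begin{proof}
For atoms $f,g$ in different factors of a tensor product, let $c_{f,g}\colon\sigma_{g,f}\cdot\sigma_{f,g}\to1$ be the unique $3$-cell lying over an identity. By uniqueness, $\sigma_{f,g}\cdot c_{f,g}=c_{g,f}\cdot\sigma_{f,g}$. Applying the fivefold composition of $\ck^c$ gives invertible $3$-cells $c_s\colon\bar s\cdot s\to1$ for all $s\in\Omega$, where $\bar{\bar s}=s$, and these satisfy $s\cdot c_s=c_{\bar s}\cdot s$. By associativity, if the binary composition $m$ of $\ck^c$ sends $\sigma_{f,g}$ to $s$, then it sends $c_{f,g}$ to $c_s$.

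The sources and targets of the members of $\Omega$ have length two. So by Proposition~\ref{prop:rewriting}, the $c_s$ and the interchange cells between whiskered members of $\Omega$ generate a thin class. It remains to show that this class contains $\cn$. Since $G=m\phi$, it suffices to express the corresponding cells of $\phi$ in terms of the $c_{f,g}$ and the interchange cells between whiskered swaps.

By tightness and the proof of Lemma~\ref{lem:phi}(ii), each adjoint equivalence $\Theta^u_v$ of $\phi$ is a pasting of ones $\Theta^f_g$ at atoms. The counit and unit of $\Theta^f_g$ lie over identities, so they are $c_{f,g}$ and $c_{g,f}^{-1}$. This deals with the units and counits.

The source and target of $\phi^u_{v_2,v_1}$ are composites of whiskered swaps which move each atom of $u$ once past each atom of $v_2v_1$. Such composites correspond to the linear extensions of a product order on the grid of pairs of positions. Any two linear extensions of a finite poset are connected by transpositions of consecutive incomparable elements. Incomparable elements of the grid involve four different letters, so each transposition is realised by a whiskered interchange cell between two swaps, or by its inverse. The composite of these cells is parallel to $\phi^u_{v_2,v_1}$, and both lie over an identity. Hence they are equal, and $\cn$ is thin.

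Finally, associativity gives $G^a\circ G=G\circ_1G^a$ and $G_b\circ G=G\circ_2G_b$. As $G^a$ and $G_b$ are Gray-functors, these equations show that they take generators of $\cn$ to generators of $\cn$.
\end{proof}

By Lemma~\ref{lem:quotient}, the bimaps $G$ descend to the quotients $R\ck(x,y)=\ck^c(x,y)/\cn$. The associativity and unit laws descend too, since the quotient maps are surjective on cells. The bimaps $G$ are tight and their components $G^a$ are Gray-functors, so by the choice of $\cn$ the descended bimaps are strict. Thus $R\ck$ is a $4$-tas.

Strict $4$-functors preserve the generators of $\cn$. We therefore obtain a functor $R\colon\FCat\to\Teisi$ and a natural weak equivalence $q\colon U\ck^c\to R\ck$. Moreover, every strict $4$-functor from $U\ck^c$ to a $4$-tas factors uniquely through $q$.

\subsection{The homotopy theory of $4$-teisi}

\begin{thm}\label{thm:main}
The functor $Q$ induces equivalences of $\infty$-categories
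\[\Teisi[W^{-1}]\simeq\FCat[W^{-1}]\simeq\Wk_4.\]
In particular, every weak $4$-category is equivalent to a $4$-tas.
\end{thm}

\begin{proof}
The second equivalence is Proposition~\ref{prop:weak}. For a $\Flex$-category $\ck$, Lemma~\ref{lem:units}(i) gives natural weak equivalences
\[\ck\longleftarrow\ck^c\xrightarrow{\ \delta\ }QU\ck^c\xrightarrow{\ Qq\ }QR\ck.\]
Since $Q$ preserves and reflects weak equivalences, it follows that $R$ preserves them.

For a $4$-tas $\cl$, Lemma~\ref{lem:units}(ii) gives a natural strict $4$-functor $U(Q\cl)^c\to UQ\cl\to\cl$ which is a weak equivalence. It factors through $q$, giving a natural morphism $RQ\cl\to\cl$ of $\Teisi$. This is a weak equivalence by two-out-of-three. So $Q$ and $R$ induce inverse equivalences between the localisations.
\end{proof}

\begin{cor}
The $4$-teisi in which every cell of positive dimension is an equivalence model homotopy $4$-types.
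\end{cor}

\begin{proof}
At each stage, the equivalences above preserve homs and homotopy categories up to equivalence. So these $4$-teisi correspond to the $4$-groupoids in $\Wk_4$. By \cite[Section~6.1]{GH}, the $\infty$-category of $4$-groupoids is equivalent to that of $4$-types.
\end{proof}

\appendix

\section{Copowers in $\psd(\cb,\cg)$}

Let $\cg$ be a small full sub-Gray-category of the Gray-category of $2$-categories, closed under $\otimes$, and let $\ce=\psd(\cb,\cg)$. For $K\in\cg$ and $M\in\ce$, write $K\cdot M$ for the composite of $M$ with the Gray-functor $K\otimes-$.

\begin{prop}\label{prop:copowers}
Pointwise transposition gives an isomorphism $\ce(K\cdot M,N)\cong[K,\ce(M,N)]$ which is Gray-natural in $N\in\ce$. Thus $K\cdot M$ is a copower, and it is preserved by each $\ev_b$.
\end{prop}

\begin{proof}
The isomorphism $\cg(K\otimes c,d)\cong[K,\cg(c,d)]$ is Gray-natural in $c$ and $d$ \cite[Chapter~1]{Kelly}. We use it to regard $1$-, $2$- and $3$-cells out of $K\otimes c$ as $2$-functors, pseudonatural transformations and modifications on $K$. Superscripts denote their values at an object $k$, a $1$-cell $\kappa\colon k\to k'$ or a $2$-cell $\omega$ of $K$.

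Gray-naturality says that whiskering and interchange with cells of $\cg$, on either side, are computed pointwise in $k$. It also says that when a $2$-functor $\xi$ is whiskered with a $2$-cell $\psi$ of $\cg$, the resulting pseudonatural transformation has as its constraint at $\kappa$ the interchange cell of $\psi$ and $\xi^\kappa$. Since constraints are invertible, we orient them as convenient.

A pseudo-transformation $\alpha\colon K\cdot M\to N$ therefore consists of $2$-functors $\alpha_b$, pseudonatural transformations $\alpha_g$ with adjoint equivalence structures, and invertible modifications $\alpha_\beta$ and $\alpha_{g_2,g_1}$. Here $b$, $g$ and $\beta$ are objects, $1$-cells and $2$-cells of $\cb$. An adjoint equivalence structure on $\alpha_g$ amounts to one on each $\alpha_g^k$, the constraints of the left adjoint being determined as mates. The conditions on these data are as follows; see \cite[Appendix~A]{BL1}, or dually \cite[Appendix~A]{BL2}, for the axioms.
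\begin{itemize}
\item The pseudo-transformation axioms, evaluated at $k$, say that each $\alpha^k$ is a pseudo-transformation $M\to N$. Their only further content is that $\alpha^\kappa_{1_b}$ is an identity. This is the degeneracy axiom for $\alpha^\kappa=(\alpha_b^\kappa,\alpha_g^\kappa)$ to be a pseudo-modification $\alpha^k\to\alpha^{k'}$.
\item The modification axiom for $\alpha_\beta$ at $\kappa$ is the cube with faces $\alpha^k_\beta$, $\alpha^{k'}_\beta$, $\alpha^\kappa_g$, $\alpha^\kappa_{g'}$ and two interchange cells. This is the compatibility of $\alpha^\kappa$ with the $2$-cell $\beta\colon g\to g'$.
\item The modification axiom for $\alpha_{g_2,g_1}$ at $\kappa$ relates $\alpha^k_{g_2,g_1}$, $\alpha^{k'}_{g_2,g_1}$, $\alpha^\kappa_{g_1}$, $\alpha^\kappa_{g_2}$, $\alpha^\kappa_{g_2g_1}$ and the interchange cells with the two cocycles. This is the compatibility of $\alpha^\kappa$ with composition of $1$-cells.
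\item Naturality of the constraints of $\alpha_g$ with respect to $\omega$ is the perturbation axiom for $\alpha^\omega=(\alpha^\omega_b)$.
\item The remaining conditions are the $2$-functoriality of the $\alpha_b$ and the unit and composition axioms for the constraints of the $\alpha_g$. They say that $\alpha^{(-)}$ is a $2$-functor $K\to\ce(M,N)$.
\end{itemize}
This gives the bijection on objects.

A pseudo-modification $\Lambda\colon\alpha\to\alpha'$ consists of pseudonatural transformations $\Lambda_b$ and invertible modifications $\Lambda_g$. Its axioms say that each $\Lambda^k$ is a pseudo-modification. The modification axiom for $\Lambda_g$ says that each $\Lambda^\kappa$ is a perturbation, and the pseudonaturality of the $\Lambda_b$ is that of $\Lambda^{(-)}$. Similarly, a perturbation is a family of perturbations indexed by $k$ which forms a modification. On both sides the compositions are given by the same pastings, so we have an isomorphism of $2$-categories.

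For naturality, let $\gamma\colon N\to N'$ be a pseudo-transformation. Then $(\gamma\alpha)^k=\gamma\alpha^k$. The constraint of $(\gamma\alpha)_g$ at $\kappa$ is the pasting of $\gamma_{b'}\alpha_g^\kappa$ with the interchange cell of $\gamma_g$ and $\alpha_b^\kappa$, which is by definition the component of $\gamma\alpha^\kappa$ at $g$. For a pseudo-modification $\Gamma\colon\gamma\to\gamma'$, the constraint of $(\Gamma\alpha)_b$ at $\kappa$ is the interchange cell of $\Gamma_b$ and $\alpha^\kappa_b$, which is the component at $b$ of that of $\Gamma$ and $\alpha^\kappa$ in $\ce$. All other components of whiskerings and interchange cells are computed pointwise on both sides. This proves Gray-naturality.
\end{proof}

\section{Cancellation and interchange}

The next result is proved by the usual coherent form of Newman's lemma. It is related to the cancellation of dipoles in semigroup diagrams \cite{GS}, and a general theory of such arguments in Gray-categories is developed in \cite{FM}.

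Let $\cc$ be a flexible Gray-category such that $\tau\cc$ is obtained from the underlying category by freely adjoining generating $2$-cells. Let $\Omega$ be a set of these generators, none having an identity as its source or target. Suppose that $\Omega$ has an involution $s\mapsto\bar s$ exchanging sources and targets, and that there are invertible $3$-cells $c_s\colon\bar s\cdot s\to1$ with $s\cdot c_s=c_{\bar s}\cdot s$.

\begin{prop}\label{prop:rewriting}
The closed class generated by the $c_s$ and the interchange cells $sv:t$, for $s,t\in\Omega$ and $1$-cells $v$, is thin.
\end{prop}

\begin{proof}
Each $2$-cell is uniquely a sequence of \emph{steps} $usv$, where $s$ is a generator and $u,v$ are $1$-cells. The \emph{offset} of the step is the length of $u$. For $s\colon p\to p'$ and $t\colon r\to r'$ in $\Omega$, consider two \emph{moves} on a pair of consecutive steps:
\begin{itemize}
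\item \emph{cancellation} deletes the pair $(usv,\ u\bar sv)$;
\item \emph{exchange} replaces $(upvtw,\ usvr'w)$ by $(usvrw,\ up'vtw)$, so that the step on the left comes first.
\end{itemize}
Each move is realised by a whiskered $c_s$ or a whiskered interchange cell, suitably oriented. The closed class in question consists of the composites of moves and their inverses.

Since $p$ is not an identity, an exchange applies only to a pair whose offsets strictly decrease, while a cancellation applies only to a pair with equal offsets. So at most one move applies to a given pair. A cancellation shortens the sequence, and an exchange preserves its length and lowers its list of offsets lexicographically. Hence there is no infinite sequence of moves.

We claim that any two moves out of the same $2$-cell can be continued by further moves so as to give equal $3$-cells. For moves on disjoint pairs, this is the interchange law in the hom $2$-category. Otherwise they act on three consecutive steps, which we name by their generators.
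\begin{enumerate}[(i)]
\item \emph{Two cancellations.} The steps are $(s,\bar s,s)$, and the two moves are equal because $s\cdot c_s=c_{\bar s}\cdot s$.
\item \emph{Two exchanges.} The steps $(s_3,s_2,s_1)$ act on disjoint subwords, from right to left. Either move is completed to $(s_1,s_2,s_3)$ by two more exchanges. The resulting hexagon commutes, because interchange with $s_1$ preserves composites and is natural with respect to the interchange cell of $s_2$ and $s_3$.
\item \emph{A cancellation and an exchange on $(t,\bar t,s)$, with $s$ on the left.} After the exchange, we can exchange $s$ with $t$ and then cancel. The two exchanges compose to the interchange cell of $s$ with $\bar t\cdot t$. By its naturality with respect to $c_t$, the result equals the original cancellation.
\item \emph{An exchange and a cancellation on $(t,s,\bar s)$, with $s$ on the left.} After the exchange, we can exchange $t$ with $\bar s$ and then cancel. We conclude as in (iii), using naturality with respect to $c_s$.
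\end{enumerate}

By well-founded induction, all maximal sequences of moves out of a $2$-cell $\psi$ therefore have the same target and the same composite $\nu_\psi$. So each move $\Gamma\colon\psi\to\psi'$ equals $\nu_{\psi'}^{-1}\nu_\psi$. The same then holds for every composite of moves and their inverses, and hence parallel composites are equal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} {\sc Batanin, M. and Berger, C.} Homotopy theory for algebras over polynomial monads. {\em Theory and Applications of Categories} 32 (2017), 148--253.

\bibitem{Beke} {\sc Beke, T.} Sheafifiable homotopy model categories. {\em Math. Proc. Cambridge Philos. Soc.} 129 (2000), 447--475.

\bibitem{Bird} {\sc Bird, G.} {\em Limits in 2-categories of locally presented categories.} PhD thesis, University of Sydney, 1984.

\bibitem{BG15} {\sc Bourke, J. and Gurski, N.} A cocategorical obstruction to tensor products of Gray-categories. {\em Theory and Applications of Categories} 30 (2015), 387--409.

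\bibitem{BG17} {\sc Bourke, J. and Gurski, N.} The Gray tensor product via factorisation. {\em Applied Categorical Structures} 25 (2017), 603--624.

\bibitem{BLack} {\sc Bourke, J. and Lack, S.} Braided skew monoidal categories. {\em Theory and Applications of Categories} 35 (2020), 19--63.

\bibitem{BL1} {\sc Bourke, J. and Lobbia, G.} A skew approach to enrichment for Gray-categories. {\em Advances in Mathematics} 434 (2023), 109327. Corrected version: arXiv:2212.12358v4.

\bibitem{BL2} {\sc Bourke, J. and Lobbia, G.} The symmetric skew monoidal structure of Gray-categories. arXiv:2610.31410, 2026.

\bibitem{BL3} {\sc Bourke, J. and Lobbia, G.} Semi-strict 4-categories as enriched categories. arXiv:2610.31448, 2026.

\bibitem{Campbell} {\sc Campbell, A.} A convenient model category for bicategories. arXiv:2606.03200, 2026.

\bibitem{CH} {\sc Chanavat, C. and Hadzihasanovic, A.} Semi-strictification of $(\infty,n)$-categories. arXiv preprint, 2025.

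\bibitem{Crans99} {\sc Crans, S.} A tensor product for Gray-categories. {\em Theory and Applications of Categories} 5 (1999), 12--69.

\bibitem{Crans00} {\sc Crans, S.} On braidings, syllepses and symmetries. {\em Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle Cat\'egoriques} 41 (2000), 2--74.

\bibitem{FM} {\sc Forest, S. and Mimram, S.} Rewriting in Gray categories with applications to coherence. {\em Mathematical Structures in Computer Science} 32 (2022), 574--647.

\bibitem{GH} {\sc Gepner, D. and Haugseng, R.} Enriched $\infty$-categories via non-symmetric $\infty$-operads. {\em Advances in Mathematics} 279 (2015), 575--716.

\bibitem{Gohla} {\sc Gohla, B.} Mapping spaces of Gray-categories. {\em Theory and Applications of Categories} 29 (2014), 100--187.

\bibitem{GPS} {\sc Gordon, R., Power, J. and Street, R.} Coherence for tricategories. {\em Memoirs of the American Mathematical Society} 117 (1995).

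\bibitem{GS} {\sc Guba, V. and Sapir, M.} Diagram groups. {\em Memoirs of the American Mathematical Society} 130 (1997).

\bibitem{Haugseng} {\sc Haugseng, R.} Rectification of enriched $\infty$-categories. {\em Algebraic \& Geometric Topology} 15 (2015), 1931--1982.

\bibitem{Kelly} {\sc Kelly, G. M.} {\em Basic concepts of enriched category theory.} Cambridge University Press, 1982.

\bibitem{Lack02} {\sc Lack, S.} A Quillen model structure for 2-categories. {\em K-Theory} 26 (2002), 171--205.

\bibitem{Lack04} {\sc Lack, S.} A Quillen model structure for bicategories. {\em K-Theory} 33 (2004), 185--197.

\bibitem{Lack11} {\sc Lack, S.} A Quillen model structure for Gray-categories. {\em Journal of K-Theory} 8 (2011), 183--221.

\bibitem{HA} {\sc Lurie, J.} {\em Higher Algebra.} 2017.

\bibitem{Miranda} {\sc Miranda, A.} A semi-strictly generated closed structure on Gray-Cat. {\em Journal of Pure and Applied Algebra} 228 (2024).

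\bibitem{Paoli} {\sc Paoli, S.} {\em Simplicial methods for higher categories.} Springer, 2019.

\bibitem{SS00} {\sc Schwede, S. and Shipley, B.} Algebras and modules in monoidal model categories. {\em Proceedings of the London Mathematical Society} 80 (2000), 491--511.

\bibitem{SS03} {\sc Schwede, S. and Shipley, B.} Equivalences of monoidal model categories. {\em Algebraic \& Geometric Topology} 3 (2003), 287--334.

\bibitem{Stenzel} {\sc Stenzel, R.} Symmetry shifting for monoidal bicategories. arXiv:2602.15358, 2026.

\end{thebibliography}

\end{document}
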